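\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Cons}[equation]{Construction}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}

\begin{document}

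\title{On refinement and unique decomposition in bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Dell'Ambrogio's Krull--Schmidt theorem from finite direct sums in additive bicategories to arbitrary products in bicategories with connected Hom categories. The extension follows from a refinement theorem which needs no indecomposability at all. We also determine how far uniqueness can fail. Every conical monoid is the monoid of objects of an additive bicategory. In the block complete case every countable conical refinement monoid occurs, but some of cardinality $\aleph_1$ do not. The same counterexample answers the realization problem for von Neumann regular rings in cardinality~$\aleph_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

An object $X$ of an additive bicategory is strongly indecomposable if the commutative ring $\End(\Id_X)$ is nonzero and connected. Dell'Ambrogio \cite[Thm.\,4.3]{DA} proved that two decompositions of an object into finitely many strongly indecomposable summands agree up to equivalence and permutation. This is a bicategorical counterpart of the Krull--Schmidt theorem, and it applies throughout 2-representation theory. Related results on summands in linear 2-categories are due to Douglas and Reutter~\cite{DR}.

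In this article we examine which of the hypotheses are needed. It turns out that the sums need not be finite, that one of the two decompositions can be arbitrary, and that additivity can be replaced by the mere connectedness of the Hom categories. What cannot be done is to replace strong indecomposability with plain indecomposability on both sides. Without such a hypothesis one is left with a refinement property, and we ask whether refinement is the only constraint on direct sums. The answer depends on cardinality, and we find the exact threshold.

The positive results are proved in Sections~\ref{sec:prelims}--\ref{sec:KS}, and their limits in Sections~\ref{sec:monoids}--\ref{sec:aleph}. Section~\ref{sec:exas} contains examples.

\begin{center} $*\;*\;*$ \end{center}

Let us state the results. Products are bicategorical and may be indexed by any set. We call an object $X$ of a bicategory $\cat B$ \emph{Hom-connected} if every category $\cat B(W,X)$ is connected, and in particular nonempty. This holds as soon as the Hom categories have initial or terminal objects, so it is automatic in the additive case. An object $Y$ is \emph{irreducible} if each of its product decompositions has exactly one non-final factor. It is \emph{absolutely indecomposable} if this remains true in the bicategory of presheaves on~$\cat B$. When $\cat B$ is locally additive, the latter condition says exactly that the 1-cell $\Id_Y$ is indecomposable (Proposition~\ref{Prop:additive}), which is strictly weaker than strong indecomposability.

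\begin{Thm*}[See Theorem~\ref{Thm:KS}]
Let $X\simeq\prod_{i\in I}Y_i\simeq\prod_{j\in J}Z_j$ be a Hom-connected object of any bicategory, with all $Y_i$ absolutely indecomposable. Then there is a unique map $\sigma\colon I\to J$ such that $Z_j\simeq\prod_{\sigma(i)=j}Y_i$ for all~$j$, compatibly with the projections. If the $Z_j$ are irreducible, then $\sigma$ is a bijection and $Y_i\simeq Z_{\sigma(i)}$.
\end{Thm*}

This follows from a statement about arbitrary factors. Following \cite{DA}, an additive bicategory is \emph{weakly block complete} if each idempotent of each ring $\End(\Id_X)$ comes from a direct summand of~$X$.

\begin{Thm*}[See Theorem~\ref{Thm:refine} and Corollary~\ref{Cor:refine}]
Any two decompositions $\prod_iY_i\simeq\prod_jZ_j$ of a Hom-connected object have a common refinement: there are presheaves $D_{ij}$ with $Y_i\simeq\prod_jD_{ij}$ and $Z_j\simeq\prod_iD_{ij}$. In a weakly block complete additive bicategory, the $D_{ij}$ are representable.
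\end{Thm*}

To see what else could be true, consider the commutative monoid $V(\cat B)$ of equivalence classes of objects of an additive bicategory, under direct sum. Every object is a finite sum of indecomposables in a unique way precisely when $V(\cat B)$ is free. A commutative monoid is \emph{conical} if $a+b=0$ implies $a=b=0$. It is a \emph{refinement monoid} if, whenever $a_1+a_2=b_1+b_2$, there is a $2\times2$ matrix with row sums $a_i$ and column sums~$b_j$.

\begin{Thm*}[See Theorems~\ref{Thm:models}, \ref{Thm:conical}, \ref{Thm:aleph} and Corollary~\ref{Cor:countable}]
\leavevmode
\begin{enumerate}[\rm(1)]
\item The monoids $V(\cat B)$, for $\cat B$ additive, are exactly the conical monoids.
\item If $\cat B$ is weakly block complete, $V(\cat B)$ is a conical refinement monoid. Every countable conical refinement monoid arises in this way.
\item In every uncountable cardinality there is a cancellative conical refinement monoid which does not arise in this way. Nor is it the monoid $V(R)$ of finitely generated projective modules over any von Neumann regular ring~$R$.
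\end{enumerate}
\end{Thm*}

We add a few words on earlier work.

The model for our refinement theorem is Hashimoto's theorem on products of connected posets~\cite{Has}, which Ulusoy and Haucourt extended to connected loop-free categories~\cite{UH}. Hom categories are seldom loop-free, so we prove a version for simply connected categories instead, by means of localizations. We then observe that the connected Hom categories we need are automatically simply connected. This takes the place of the idempotent 2-cells used in~\cite{DA}, which are no longer available. For infinite sums in additive 1-categories, the corresponding uniqueness result is Azumaya's theorem; see~\cite{Bre}.

Part (2) of the last theorem rests on Dobbertin's work on monoid-valued measures~\cite{Dob}, used as in Wehrung's realization of countable monoids by equidecomposability types \cite[Ch.\,4]{Weh17}. Our contribution there is the passage to bicategories.

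Part (3) needs a different obstruction from the known one. Wehrung~\cite{Weh98b} found conical refinement monoids of cardinality $\aleph_2$ which come neither from regular rings nor from measures of Dobbertin's kind, whereas such measures always exist up to cardinality~$\aleph_1$ by~\cite{Dob}. For regular rings, the case of $\aleph_1$ is recorded as open in \cite[\S1]{Ara} and~\cite{ABP}. Part (3) settles it in the negative, with no set-theoretic assumption. We say nothing about the realization of \emph{countable} monoids by regular rings; see \cite{ABCPV} for its current status.

\section{Preliminaries on products and localizations}
\label{sec:prelims}

\begin{Conv}
By coherence, we treat bicategories as strict 2-categories when convenient. We write $\cong$ for isomorphism and $\simeq$ for equivalence. We enlarge the universe when necessary, so that localizations exist and $V(\cat B)$ is a set. Monoids are commutative and rings are unital. In a monoid, $a\le b$ means that $a+c=b$ for some~$c$. This relation is antisymmetric if the monoid is cancellative and conical.
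\end{Conv}

\begin{Def}
A \emph{product decomposition} of an object $X$ of $\cat B$ is a family of 1-cells $(P_i\colon X\to Y_i)_{i\in I}$ such that $\cat B(W,X)\to\prod_i\cat B(W,Y_i)$ is an equivalence for all~$W$. A \emph{presheaf} is a pseudofunctor from $\cat B^\op$ to categories. It is \emph{trivial} if all its values are equivalent to the terminal category. We write $h_X=\cat B(-,X)$, so that $X$ is final if and only if $h_X$ is trivial.
\end{Def}

Products of presheaves are computed objectwise, and a morphism of presheaves is an equivalence if it is one objectwise. The Yoneda embedding $X\mapsto h_X$ is an equivalence on Hom categories (see \cite[Ch.\,8]{JY}), and it preserves and reflects product decompositions.

\begin{Rem}\label{Rem:additive}
We use the additive terminology of \cite[\S2]{DA}. Thus \emph{locally additive} means that the Hom categories are additive and composition is biadditive, and \emph{additive} means that finite direct sums of objects exist as well. These are both products and coproducts, and
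\[
\End(\Id_{X\oplus Y})\cong\End(\Id_X)\times\End(\Id_Y).
\]
Weak block completeness says that each idempotent $e\in\End(\Id_X)$ corresponds to $(1,0)$ under some decomposition $X\simeq X_e\oplus X_{1-e}$. The composite $X\to X_e\to X$ is then an image of~$e$, and $X_e$ is determined by $e$ up to equivalence \cite[Prop.\,3.13]{DA}. If in addition idempotents split in all Hom categories, $\cat B$ is \emph{block complete}.
\end{Rem}

\begin{Def}
Given a class $S$ of morphisms of a category $\cat C$, let $\cat C[S^{-1}]$ be the category obtained by formally inverting them~\cite{GZ}. For any $\cat E$, the functor category $[\cat C[S^{-1}],\cat E]$ is isomorphic to the full subcategory of $[\cat C,\cat E]$ of functors which invert~$S$. Inverting all morphisms gives the fundamental groupoid~$\Pi\cat C$. We call $\cat C$ \emph{simply connected} if $\Pi\cat C$ is equivalent to the terminal category.
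\end{Def}

The following is standard.

\begin{Lem}\label{Lem:loc}
If $S\subseteq\Mor\cat A$ and $S'\subseteq\Mor\cat A'$ contain the identities, then
\[
(\cat A\times\cat A')[(S\times S')^{-1}]\cong\cat A[S^{-1}]\times\cat A'[S'^{-1}].
\]
In particular, $\cat A\times\cat A'$ is simply connected if and only if both factors are.
\end{Lem}

\begin{proof}
A functor inverts $S\times S'$ if and only if it inverts $S$ in the first variable and $S'$ in the second. By the exponential law, both sides therefore have the same universal property.
\end{proof}

\section{Refinement of product decompositions}
\label{sec:refine}

We begin with ordinary categories and two factors.

\begin{Lem}\label{Lem:binary}
Let $\cat C$ be simply connected, and let $(P,P')\colon\cat C\to\cat A\times\cat A'$ and $(Q,Q')\colon\cat C\to\cat E\times\cat E'$ be equivalences. Let $S$, $S'$ and $T$ be the classes of morphisms inverted by $P$, $P'$ and~$Q$. Then the canonical functors
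\[
\cat C[S^{-1}]\longrightarrow\cat A
\quad\text{and}\quad
\cat C[T^{-1}]\longrightarrow\cat C[(S\cup T)^{-1}]\times\cat C[(S'\cup T)^{-1}]
\]
are equivalences.
\end{Lem}

\begin{proof}
We may assume $\cat C=\cat A\times\cat A'$. Then $S=\Iso\cat A\times\Mor\cat A'$, and Lemma~\ref{Lem:loc} gives $\cat C[S^{-1}]\cong\cat A\times\Pi\cat A'\simeq\cat A$.

We next show that $T$ is a product of two classes. For $f\colon a\to b$ in $\cat A$ and $f'\colon a'\to b'$ in~$\cat A'$, the square
\[
\begin{array}{ccc}
(a,a')&\xrightarrow{\;(f,\id)\;}&(b,a')\\[3pt]
\llap{$\scriptstyle(\id,f')$}\big\downarrow&&\big\downarrow\rlap{$\scriptstyle(\id,f')$}\\[3pt]
(a,b')&\xrightarrow{\;(f,\id)\;}&(b,b')
\end{array}
\]
is both a pullback and a pushout. So is its image under~$Q$, because limits and colimits in $\cat E\times\cat E'$ are componentwise. Hence $Q(f,\id_{a'})$ is invertible if and only if $Q(f,\id_{b'})$ is. As $\cat A'$ is connected, this condition depends only on~$f$. It defines a class $T_1\subseteq\Mor\cat A$ containing the isomorphisms. Define $T_2\subseteq\Mor\cat A'$ symmetrically. Clearly $T_1\times T_2\subseteq T$.

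Conversely, suppose that $Q(f,f')$ is invertible. In the slice category of $\cat E$ over $Q(b,b')$, the product of the objects $Q(f,\id_{b'})$ and $Q(\id_b,f')$ is then terminal. If a product of two sets is a singleton, so is each of them. Hence both objects are terminal, which means that both morphisms are invertible. Thus $T=T_1\times T_2$.

Since $(f,f')=(f,\id)(\id,f')$, a functor inverts $S\cup T$ if and only if it inverts $T_1\times\Mor\cat A'$. Therefore
\[
\cat C[(S\cup T)^{-1}]\cong\cat A[T_1^{-1}]\times\Pi\cat A'\simeq\cat A[T_1^{-1}],
\]
and likewise $\cat C[(S'\cup T)^{-1}]\simeq\cat A'[T_2^{-1}]$. These equivalences identify the second functor of the statement with the isomorphism of Lemma~\ref{Lem:loc} for $T_1\times T_2$.
\end{proof}

Lemma~\ref{Lem:loc} is only available for finite products. Nevertheless, the infinite case follows from the binary one.

\begin{Prop}\label{Prop:cats}
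Let $\cat C\simeq\prod_{i\in I}\cat A_i$ and $\cat C\simeq\prod_{j\in J}\cat E_j$ be two decompositions of a simply connected category. Let $S_i$ and $T_j$ be the classes inverted by the projections. Then for every $i$ the canonical functors
\[
\cat A_i\longleftarrow\cat C[S_i^{-1}]\longrightarrow\prod_{j\in J}\cat C[(S_i\cup T_j)^{-1}]
\]
are equivalences, and symmetrically for every~$j$.
\end{Prop}

\begin{proof}
Put $S=S_i$, and let $S'$ be the class inverted by the projection to $\prod_{k\ne i}\cat A_k$. By the first part of Lemma~\ref{Lem:binary}, the left-hand functor is an equivalence, and so are
\[
\cat C\to\cat C[S^{-1}]\times\cat C[S'^{-1}]
\quad\text{and}\quad
\cat C\to\prod_j\cat C[T_j^{-1}].
\]
Applying the second part of that lemma to each~$T_j$, we find that
\[
\cat C\longrightarrow\prod_j\cat C[(S\cup T_j)^{-1}]\times\prod_j\cat C[(S'\cup T_j)^{-1}]
\]
is an equivalence. It is the composite of $\cat C\to\cat C[S^{-1}]\times\cat C[S'^{-1}]$ with $\Phi\times\Phi'$, where $\Phi$ is the right-hand functor of the statement and $\Phi'$ is its analog for~$S'$. So $\Phi\times\Phi'$ is an equivalence. As all these categories are nonempty, $\Phi$ is one too.
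\end{proof}

In a bicategory, simple connectedness follows from connectedness.

\begin{Lem}\label{Lem:simply}
Let $X$ be Hom-connected, with a product decomposition $(P_i\colon X\to Y_i)_{i\in I}$ such that $|I|\neq1$. Then every $\cat B(W,X)$ is simply connected.
\end{Lem}

\begin{proof}
This is clear if $I$ is empty. Otherwise, fix $i$ and write
\[
\cat C=\cat B(W,X)\simeq\cat A\times\cat A',\qquad
\cat A=\cat B(W,Y_i),\qquad \cat A'=\prod_{k\neq i}\cat B(W,Y_k).
\]
By hypothesis there exist a 1-cell $F\colon Y_i\to X$ and a zigzag of 2-cells from $\Id_X$ to~$FP_i$. Hence the identity of $\Pi\cat C\simeq\Pi\cat A\times\Pi\cat A'$ is isomorphic to a functor which factors through the projection to $\Pi\cat A$. This projection is therefore faithful. So the connected groupoid $\Pi\cat A'$ has trivial automorphism groups, and $\cat A'$ is simply connected.

The same argument for an index other than $i$ exhibits $\cat A$ as a factor of a simply connected category. By Lemma~\ref{Lem:loc}, $\cat A$ and then $\cat C$ are simply connected.
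\end{proof}

\begin{Thm}\label{Thm:refine}
Let $(P_i\colon X\to Y_i)_{i\in I}$ and $(Q_j\colon X\to Z_j)_{j\in J}$ be product decompositions of a Hom-connected object. Then there are presheaves $D_{ij}$ and morphisms
\[
h_{Y_i}\xrightarrow{\;p_{ij}\;}D_{ij}\xleftarrow{\;q_{ij}\;}h_{Z_j}
\qquad\text{with}\qquad p_{ij}P_i\cong q_{ij}Q_j
\]
which induce equivalences $h_{Y_i}\simeq\prod_jD_{ij}$ and $h_{Z_j}\simeq\prod_iD_{ij}$.
\end{Thm}

\begin{proof}
If $|I|=|J|=1$, take $D_{ij}=h_X$. Otherwise each $\cat B(W,X)$ is simply connected by Lemma~\ref{Lem:simply}. Let $S_i$ and $T_j$ consist of the 2-cells which become invertible after whiskering with $P_i$ and $Q_j$, respectively. These classes are stable under precomposition with 1-cells. By the universal property of localization, the formulas
\[
H_i(W)=\cat B(W,X)[S_i^{-1}]
\quad\text{and}\quad
D_{ij}(W)=\cat B(W,X)[(S_i\cup T_j)^{-1}]
\]
define 2-functors of~$W$, and we have 2-natural transformations
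\[
h_{Y_i}\longleftarrow H_i\longrightarrow\prod_jD_{ij}
\]
commuting with the maps from~$h_X$. Both are equivalences by Proposition~\ref{Prop:cats}. Inverting the first one defines the~$p_{ij}$, and the $q_{ij}$ are defined symmetrically. Both $p_{ij}P_i$ and $q_{ij}Q_j$ are isomorphic to the localization map $h_X\to D_{ij}$.
\end{proof}

\section{Uniqueness of decompositions}
\label{sec:KS}

\begin{Def}
An object $Y$ is \emph{absolutely indecomposable} if, whenever $h_Y\simeq D\times D'$, exactly one of the presheaves $D$ and $D'$ is nontrivial. By grouping factors, every product decomposition of $h_Y$ then has exactly one nontrivial factor. In particular $Y$ is \emph{irreducible}: every product decomposition of $Y$ in $\cat B$ has exactly one non-final factor.
\end{Def}

\begin{Thm}\label{Thm:KS}
Let $(P_i\colon X\to Y_i)_{i\in I}$ and $(Q_j\colon X\to Z_j)_{j\in J}$ be product decompositions of a Hom-connected object, with all $Y_i$ absolutely indecomposable.
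\begin{enumerate}[\rm(1)]
\item For every $i$ there is a unique $\sigma(i)\in J$ such that $P_i\cong R_iQ_{\sigma(i)}$ for some 1-cell $R_i\colon Z_{\sigma(i)}\to Y_i$.
\item The $R_i$ can be chosen so that $(R_i)_{i\in\sigma^{-1}(j)}$ is a product decomposition of~$Z_j$, for every~$j$.
\item If all $Z_j$ are irreducible, then $\sigma$ is bijective and these $R_i$ are equivalences.
\end{enumerate}
\end{Thm}

\begin{proof}
Apply Theorem~\ref{Thm:refine}. For each~$i$, exactly one $D_{ij}$ is nontrivial, say for $j=\sigma(i)$. Then $p_{i\sigma(i)}$ is an equivalence. By Yoneda, $p_{i\sigma(i)}^{-1}q_{i\sigma(i)}$ comes from a 1-cell $R_i$, and $R_iQ_{\sigma(i)}\cong P_i$. Conversely, if $P_i$ factors through $Q_j$, then $T_j\subseteq S_i$ in the previous proof. Hence $D_{ij}\simeq h_{Y_i}$ is nontrivial and $j=\sigma(i)$. This proves~(1).

Deleting the trivial factors from $h_{Z_j}\simeq\prod_iD_{ij}$ gives~(2). Since no $Y_i$ is final, the irreducibility of $Z_j$ forces $\sigma^{-1}(j)$ to be a singleton, which gives~(3).
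\end{proof}

Absolutely indecomposable objects can also be cancelled from arbitrary products.

\begin{Cor}
If $Y\times Z\simeq Y\times Z'$ is Hom-connected and $Y$ is absolutely indecomposable, then $Z\simeq Z'$.
\end{Cor}

\begin{proof}
Theorem~\ref{Thm:refine} gives $h_Y\simeq D_{11}\times D_{12}\simeq D_{11}\times D_{21}$. So $D_{12}$ and $D_{21}$ are both trivial or both equivalent to~$h_Y$. Hence $h_Z\simeq D_{21}\times D_{22}\simeq D_{12}\times D_{22}\simeq h_{Z'}$.
\end{proof}

In the additive case the presheaves can be eliminated.

\begin{Prop}\label{Prop:additive}
Let $Y$ be an object of a locally additive bicategory~$\cat B$.
\begin{enumerate}[\rm(1)]
\item $Y$ is absolutely indecomposable if and only if $\Id_Y$ is a nonzero indecomposable object of $\cat B(Y,Y)$. This holds if $Y$ is strongly indecomposable.
\item If $\cat B$ is additive and weakly block complete, every direct factor of $h_Y$ is representable.
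\end{enumerate}
\end{Prop}

\begin{proof}
For $E\colon Y\to Y$, let $K(E)\subseteq h_Y$ be the full subpresheaf of the 1-cells $F$ with $EF\cong0$.

Suppose that $h_Y\simeq D\times D'$. The values of $D$ and $D'$ have zero objects, preserved by restriction, because this is true of~$h_Y$. Let $(d,d')$ correspond to $\Id_Y$, and let $E,E'\colon Y\to Y$ correspond to $(d,0)$ and $(0,d')$. Then $\Id_Y\cong E\oplus E'$. A 1-cell $F\colon W\to Y$ corresponds to $(F^*d,F^*d')$, and $E'F$ corresponds to $(0,F^*d')$. Thus $K(E')$ consists of the 1-cells with zero second component. So $D\simeq K(E')$, and likewise $D'\simeq K(E)$.

Conversely, let $\Id_Y\cong E\oplus E'$ be any decomposition, and let $e\in\End(\Id_Y)$ be the projection onto~$E$. The idempotents $eF\colon F\Rightarrow F$ are natural in $F\in\cat B(W,Y)$. Moreover, $F$ lies in $K(E')$ if and only if $eF=\id$, and in $K(E)$ if and only if $eF=0$. By naturality, $EF$ lies in $K(E')$, $E'F$ lies in $K(E)$, and all morphisms between the two subcategories vanish. Hence $F\mapsto(EF,E'F)$ is an equivalence $h_Y\simeq K(E')\times K(E)$.

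Now $K(E')$ is trivial if and only if $E\cong0$. Indeed it contains~$E$, and if $E\cong0$ then $E'\cong\Id_Y$. The same holds with $E$ and $E'$ exchanged, which proves the equivalence in~(1). If $Y$ is strongly indecomposable, then $e\in\{0,1\}$ and $0\neq1$, so exactly one of $E$ and $E'$ vanishes.

In case~(2), the 1-cell $E'$ is isomorphic to the composite $Y\to Y_{1-e}\to Y$. So $K(E')$ consists of the 1-cells into $Y_e\oplus Y_{1-e}$ with zero second component, and $K(E')\simeq h_{Y_e}$.
\end{proof}

\begin{Cor}\label{Cor:refine}
In a weakly block complete additive bicategory, any two product decompositions of an object have a common refinement by objects of the bicategory.
\end{Cor}

\begin{proof}
Each $D_{ij}$ of Theorem~\ref{Thm:refine} is a direct factor of $h_{Y_i}$, hence representable.
\end{proof}

\begin{Rem}
By Proposition~\ref{Prop:additive}, Theorem~\ref{Thm:KS} contains \cite[Thm.\,4.3]{DA}. It is stronger even for finite sums in an additive bicategory: it suffices that the 1-cells $\Id_{Y_i}$ be indecomposable and, by part~(2), that the $Z_j$ be indecomposable in the plain sense. Passing to $\cat B^\op$ gives the corresponding results for infinite coproducts.
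\end{Rem}

\section{Monoids of objects}
\label{sec:monoids}

We now ask which monoids are of the form $V(\cat B)$. Fix a field~$\kk$. The next definition is a variant of Wehrung's groupoid-induced measures \cite[Ch.\,4]{Weh17}.

\begin{Def}
Let $M$ be a monoid. An \emph{$M$-measured space} is a possibly empty Stone space $\Omega$ with a finitely additive map $\mu$ from its clopen subsets to~$M$, where $\mu(\emptyset)=0$. Its \emph{mass} is $\mu(\Omega)$. Isomorphisms are measure-preserving homeomorphisms. A \emph{Boolean model} of $M$ is a class of $M$-measured spaces, closed under isomorphisms, clopen subspaces and finite disjoint unions, in which each $a\in M$ is the mass of exactly one space $\Omega_a$ up to isomorphism.
\end{Def}

\begin{Rem}\label{Rem:split}
In a Boolean model we have $\Omega_0=\emptyset$ and $\Omega_{a+b}\cong\Omega_a\sqcup\Omega_b$. So every decomposition of the mass of a space comes from a clopen partition. It follows that $M$ is conical and, by intersecting two partitions, that it has refinement.
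\end{Rem}

\begin{Thm}\label{Thm:models}
The following are equivalent for a monoid~$M$, and they imply that it is a conical refinement monoid:
\begin{enumerate}[\rm(1)]
\item $M\cong V(\cat B)$ for a block complete $\kk$-linear additive bicategory~$\cat B$.
\item $M\cong V(\cat B)$ for a weakly block complete additive bicategory~$\cat B$.
\item $M$ has a Boolean model.
\end{enumerate}
\end{Thm}

\begin{proof}
The consequence is Remark~\ref{Rem:split}, and (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3): Let $\Omega_X$ be the Stone space of the Boolean algebra of idempotents of $\End(\Id_X)$, and put $\mu(e)=[X_e]$ as in Remark~\ref{Rem:additive}. Up to isomorphism, $(\Omega_X,\mu)$ depends only on the class $[X]=\mu(1)$. Since $(X\oplus Y)_{(e,f)}\simeq X_e\oplus Y_f$, we have $\Omega_{X\oplus Y}\cong\Omega_X\sqcup\Omega_Y$ with $\mu(e,f)=\mu(e)+\mu(f)$. Applied to $X\simeq X_e\oplus X_{1-e}$, this shows that $\mu$ is additive and that the clopen subspace defined by $e$ is isomorphic to~$\Omega_{X_e}$. So the spaces $\Omega_X$ form a Boolean model.

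(3)$\Rightarrow$(1): Write $\kk(\Omega)$ for the algebra of locally constant functions on~$\Omega$. An isomorphism $\theta\colon U\to U'$ between clopen subspaces of $\Omega$ and $\Omega'$ defines a $(\kk(\Omega'),\kk(\Omega))$-bimodule
\[
L_\theta=\kk(U),\qquad a'\cdot m\cdot a=(a'\circ\theta)\,m\,a|_U.
\]
We have $L_{\theta'}\otimes_{\kk(\Omega')}L_\theta\cong L_{\theta'\theta}$, where $\theta'\theta$ is the composite of partial maps. We thus obtain a $\kk$-linear bicategory $\cat B$ as follows. Its objects are the spaces~$\Omega_a$, its 1-cells are the direct summands of finite direct sums of bimodules~$L_\theta$, and its 2-cells are all bimodule maps.

The Hom categories are additive and idempotent complete. A clopen partition gives a direct sum decomposition, by means of the inclusions and their partial inverses, and $\Omega_0$ is a zero object. The idempotents of $\End(\Id_\Omega)=\kk(\Omega)$ are the characteristic functions of clopen sets. Hence $\cat B$ is additive and block complete, and $a\mapsto[\Omega_a]$ is a surjective homomorphism $M\to V(\cat B)$.

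To prove injectivity, let $L\colon\Omega\to\Omega'$ be an equivalence. Whiskering with $L$ gives algebra isomorphisms $\kk(\Omega)\cong\End(L)\cong\kk(\Omega')$. By Stone duality there is a homeomorphism $\varphi\colon\Omega\to\Omega'$ such that $a'm=m(a'\circ\varphi)$ for $m\in L$ and $a'\in\kk(\Omega')$. Write $\id_L=g_1+\dots+g_n$, where $g_r$ factors through some~$L_{\theta_r}$. Then $g_r$ is right multiplication by a function $c_r\in\kk(\Omega)$. The supports $W_r$ of these functions are clopen, and they cover $\Omega$ because $\sum c_r=1$.

Let $U_r$ be the domain of~$\theta_r$. The identities
\[
m=m\chi_{U_r}\quad\text{and}\quad a'm=m(a'\circ\theta_r),
\]
with $a'\circ\theta_r$ extended by zero, hold on $L_{\theta_r}$ and hence on the image of~$g_r$. As $\kk(\Omega)$ acts faithfully on~$L$, we get $c_r=c_r\chi_{U_r}$ and $c_r(a'\circ\varphi)=c_r(a'\circ\theta_r)$ for all~$a'$. So $W_r\subseteq U_r$, and $\varphi=\theta_r$ on~$W_r$. Therefore $\varphi$ preserves the measure, and $\Omega$ and $\Omega'$ have the same mass.
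\end{proof}

We need two known results. A measure $\mu$ is a \emph{Vaught measure} if it vanishes only on the empty set and if, whenever $\mu(U)=a+b$, the set $U$ has a clopen partition into two sets of measures $a$ and~$b$.

\begin{Thm}[{Dobbertin \cite{Dob}; see also \cite[Ch.\,4]{Weh17}}]\label{Thm:Dob}
Every element of a countable conical refinement monoid $M$ is the mass of a metrizable Stone space with an $M$-valued Vaught measure, and this measured space is unique up to isomorphism.
\end{Thm}

\begin{Thm}[{See \cite{Weh98a} and \cite[\S1]{Ara}}]\label{Thm:embed}
Every countable conical monoid embeds in a countable conical refinement monoid.
\end{Thm}

\begin{Cor}\label{Cor:countable}
Every countable conical refinement monoid is isomorphic to $V(\cat B)$ for some block complete $\kk$-linear additive bicategory~$\cat B$.
\end{Cor}

\begin{proof}
The spaces of Theorem~\ref{Thm:Dob} are clearly closed under clopen subspaces. They are closed under finite disjoint unions because the monoid is conical and has refinement. So they form a Boolean model.
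\end{proof}

Without block completeness, nothing is left of uniqueness.

\begin{Thm}\label{Thm:conical}
A monoid $M$, of any cardinality, is isomorphic to $V(\cat B)$ for some additive bicategory $\cat B$ if and only if it is conical. One can take $\cat B$ to be $\kk$-linear.
\end{Thm}

\begin{proof}
If $X\oplus Y\simeq0$, then $\End(\Id_X)=0$ and so $X\simeq0$. Hence $V(\cat B)$ is conical.

Let $M$ be conical. For each finite $F\subseteq M$, Theorem~\ref{Thm:embed} and Corollary~\ref{Cor:countable} embed the submonoid generated by $F$ in $V(\cat B_F)$, for some $\kk$-linear additive bicategory~$\cat B_F$. Choose an ultrafilter on the set of all such $F$ which contains $\{F\mid m\in F\}$ for every $m\in M$, and let $\cat B'$ be the ultraproduct of the~$\cat B_F$.

The axioms of a $\kk$-linear additive bicategory are first-order statements about objects, 1-cells and 2-cells. So are the relations $X\simeq Y$ and $Z\simeq X\oplus Y$. By \L o\'s's theorem, $\cat B'$ is $\kk$-linear and additive, and $V(\cat B')$ is the ultraproduct of the $V(\cat B_F)$. The monoid $M$ embeds diagonally in the latter. Let $\cat B$ be the full sub-bicategory of $\cat B'$ on the objects whose class lies in~$M$. It is closed under finite direct sums, and $V(\cat B)\cong M$.
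\end{proof}

\section{An obstruction in uncountable cardinalities}
\label{sec:aleph}

In view of Theorem~\ref{Thm:conical}, one might expect that countability can also be dropped from Corollary~\ref{Cor:countable}. This fails at the first uncountable cardinal. Recall that $w$ is an \emph{order-unit} of a monoid if every element lies below a multiple of~$w$.

\begin{Thm}\label{Thm:aleph}
For every uncountable cardinal $\kappa$ there is a cancellative conical refinement monoid $M$ of cardinality~$\kappa$, with an order-unit, such that:
\begin{enumerate}[\rm(1)]
\item $M\not\cong V(\cat B)$ for every weakly block complete additive bicategory~$\cat B$.
\item $M\not\cong V(R)$ for every von Neumann regular ring~$R$.
\end{enumerate}
\end{Thm}

The idea is that an equality $2[U]=2[U']$ has to be witnessed by one equivalence $U\oplus U\simeq U'\oplus U'$. If two decompositions are compatible with this equivalence, so is their common refinement. We first build a countable monoid in which no such refinement exists. We then use uncountability to force the compatibility.

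\begin{Cons}
Let $N_0=\{0\}\cup(\bbQ_{>0}\times\bbZ/2)$, a submonoid of $\bbQ\times\bbZ/2$. Its elements $u=(1,0)$ and $v=(1,1)$ satisfy $2u=2v$.

In the group $H=\bbZ\times\bbZ/2$, consider the element $t=(0,1)$ and the torsion-free subgroups $H_1=\bbZ(1,0)$ and $H_2=\bbZ(1,1)$. The four subgroups $H_1\cap H_2$, $H_1$, $H_2$ and $H=H_1+H_2$ form a distributive lattice. For rationals $x,y\ge0$, let $H(x,y)$ be the first, second, third or fourth of them according as neither, only~$x$, only~$y$, or both of $x$ and $y$ are nonzero. Define a submonoid of $\bbQ^3\times H$ by
\[
N=\{0\}\cup\{(x,y,z;h)\mid x,y\ge0,\ h\in H(x,y),\text{ and }z>0\text{ if }x=y=0\}.
\]
The elements of $N$ with $y=0$ lie in the torsion-free group $\bbQ^3\times H_1$, and those with $x=0$ lie in $\bbQ^3\times H_2$. Hence, for $w=(2,0,0;0)$ or $w=(0,2,0;0)$,
\begin{equation}\label{eq:halve}
c\le w,\quad c'\le w,\quad 2c=2c'\qquad\Longrightarrow\qquad c=c'.
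\end{equation}
Finally, define homomorphisms $\alpha,\beta\colon N_0\times N_0\to N$ by
\begin{align*}
\alpha\big((q,\varepsilon),(q',\varepsilon')\big)&=(2q,\,2q',\,0;\,0),\\
\beta\big((q,\varepsilon),(q',\varepsilon')\big)&=(q+q',\,q+q',\,0;\,(\varepsilon+\varepsilon')t).
\end{align*}
They agree on the diagonal, and we put $\gamma(s)=\alpha(s,s)=\beta(s,s)$.
\end{Cons}

\begin{Lem}\label{Lem:N}
Both $N_0$ and $N$ are cancellative conical refinement monoids.
\end{Lem}

\begin{proof}
Only refinement needs an argument. Let $a_1+a_2=b_1+b_2$. If one of the terms is zero there is an obvious refinement, so assume that none is. For~$N_0$, refine the rational coordinates by the positive numbers $q(a_i)q(b_j)/q(a_1+a_2)$, and the second coordinates in any way in the group~$\bbZ/2$.

For $N$, we construct the entries $(x_{ij},y_{ij},z_{ij};h_{ij})$ one coordinate at a time. Put $x_{ij}=x(a_i)x(b_j)/x(a_1+a_2)$, or $x_{ij}=0$ if the denominator vanishes. Define $y_{ij}$ likewise.

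The rational matrices $(z_{ij})$ with the required row and column sums form a one-parameter family: one may add any $\tau$ to the diagonal entries and subtract it from the other two. We need $z_{ij}>0$ at the positions where $x_{ij}=y_{ij}=0$. Such a position gives a strict lower bound for $\tau$ if it is diagonal, and a strict upper bound otherwise. Two such positions of opposite kinds form a row or a column. The corresponding $a_i$ or $b_j$ then has $x=y=0$, and therefore $z>0$. This says exactly that the lower bound is less than the upper bound. So a suitable $\tau$ exists.

Let $A_i$ and $B_j$ be the subgroups $H(x,y)$ attached to $a_i$ and~$b_j$. Then $A_1+A_2=B_1+B_2$ and $H(x_{ij},y_{ij})=A_i\cap B_j$. By distributivity we can write $h(a_i)=h_{i1}+h_{i2}$ with $h_{ij}\in A_i\cap B_j$. The error
\[
d=h(b_1)-h_{11}-h_{21}=h_{12}+h_{22}-h(b_2)
\]
lies in $B_1\cap B_2$. By distributivity again, $d=d_1+d_2$ with $d_i\in A_i\cap B_1\cap B_2$. Replacing $(h_{i1},h_{i2})$ by $(h_{i1}+d_i,h_{i2}-d_i)$ corrects the column sums.
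\end{proof}

We now glue these monoids over a product of two one-point compactifications. This way of turning a diagram into a single object is in the spirit of the condensates of Gillibert and Wehrung~\cite{GW}.

\begin{Cons}
Give $\omega$ and $\kappa$ the discrete topology, and consider the Stone space $\Sigma=(\omega\cup\{\infty\})\times(\kappa\cup\{\infty\})$. For $n\in\omega$ and $\xi\in\kappa$, put
\[
M_{(\infty,\infty)}=N_0,\qquad M_{(n,\infty)}=M_{(\infty,\xi)}=N_0\times N_0,\qquad M_{(n,\xi)}=N.
\]
The \emph{star} $\St(p)$ of $p\in\Sigma$ is the clopen set of points obtained by letting vary those coordinates of $p$ which equal~$\infty$. For $p'\in\St(p)$ we define $\rho_{pp'}\colon M_p\to M_{p'}$. It is the identity if $p=p'$. Otherwise it is the diagonal or $\gamma$ if $p=(\infty,\infty)$, it is $\alpha$ if $p=(n,\infty)$, and it is $\beta$ if $p=(\infty,\xi)$. Note that $\rho_{p'p''}\rho_{pp'}=\rho_{pp''}$.

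For $s\in M_p$, let $\tilde s$ be the family $p'\mapsto\rho_{pp'}(s)$ on $\St(p)$. Let $M\subseteq\prod_pM_p$ be the submonoid of those $m$ which, for every~$p$, agree with $\widetilde{m(p)}$ on a neighborhood of~$p$. This condition is local, and each $\tilde s$ satisfies it on its domain. By compactness, the elements of $M$ are exactly the families obtained by gluing restrictions of various $\tilde s$ along a finite clopen partition of~$\Sigma$. In particular, $u,v\in M_{(\infty,\infty)}$ give elements $\tilde u,\tilde v\in M$ with $2\tilde u=2\tilde v$.
\end{Cons}

\begin{Lem}\label{Lem:M}
$M$ is a cancellative conical refinement monoid of cardinality~$\kappa$, with order-unit~$\tilde u$.
\end{Lem}

\begin{proof}
Cancellation and conicality are inherited from the~$M_p$. These monoids are countable and nonzero, and $\Sigma$ has $\kappa$ clopen sets and $\kappa$ isolated points. So $|M|=\kappa$.

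Given $a_1+a_2=b_1+b_2$ in $M$ and a point~$p$, Lemma~\ref{Lem:N} provides a refinement $(c_{ij})$ in~$M_p$. Then $(\tilde c_{ij})$ is a refinement on a clopen neighborhood of~$p$. Take a finite subcover, make it disjoint, and glue. Similarly, $\tilde u(p)$ is an order-unit of every~$M_p$, so by compactness $\tilde u$ is an order-unit of~$M$.
\end{proof}

The following notion lets us treat bicategories and regular rings together.

\begin{Def}
An \emph{$M$-ranked ring} is a ring $A$ with a map $\rk\colon A\to M$ such that:
\begin{enumerate}[(R1)]
\item $\rk(ab)\le\rk(a)$, $\rk(ab)\le\rk(b)$ and $\rk(a+b)\le\rk(a)+\rk(b)$.
\item If $e$ and $f$ are idempotent, then $\rk(f)=\rk(ef)+c$ for some $c\le\rk(1-e)$.
\item If $\rk(1)=m+m'$, there is an idempotent $e$ with $\rk(e)=m$ and $\rk(1-e)=m'$.
\end{enumerate}
Note that (R1) also gives $\rk(a-b)\le\rk(a)+\rk(b)$. A ring homomorphism $\Delta$ between such rings is \emph{doubling} if $\rk(\Delta a)=2\rk(a)$ for all~$a$.
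\end{Def}

\begin{Prop}\label{Prop:obstruction}
There are no $M$-ranked rings $A$, $A'$ and $C$, with $\rk(1_A)=\tilde u$ and $\rk(1_{A'})=\tilde v$, which admit doubling homomorphisms $\Delta\colon A\to C$ and $\Delta'\colon A'\to C$.
\end{Prop}

\begin{proof}
Suppose there are. Let $p$ be a point of the form $(n,\infty)$ or $(\infty,\xi)$. We can write $\tilde u=m+m'$ in~$M$, where $m=\widetilde{(u,0)}$ and $m'=\widetilde{(0,u)}$ on $\St(p)$, while $m=0$ and $m'=\tilde u$ elsewhere. The same holds for~$\tilde v$. By (R3) there are idempotents $e_p\in A$ and $e'_p\in A'$ such that, on $\St(p)$,
\[
\rk(e_p)=\widetilde{(u,0)},\quad\rk(1-e_p)=\widetilde{(0,u)},\quad
\rk(e'_p)=\widetilde{(v,0)},\quad\rk(1-e'_p)=\widetilde{(0,v)}.
\]
Consider the element
\[
d_p=\Delta e_p-\Delta'e'_p=\Delta(e_p)\,\Delta'(1-e'_p)-\Delta(1-e_p)\,\Delta'(e'_p)\in C.
\]
At the point~$p$, the rank of the first product lies below both $(2u,0)$ and $(0,2v)$, so it is zero. The same holds for the second product. Hence $\rk(d_p)$ vanishes at~$p$, and therefore on a neighborhood of~$p$. In other words, it vanishes at all but finitely many points of $\St(p)$.

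For each $n$ there are thus only finitely many $\xi$ such that $\rk(d_{(n,\infty)})$ is nonzero at $(n,\xi)$. As $\kappa$ is uncountable, we can fix a $\xi$ which is exceptional for no~$n$. We then choose $n$ such that $\rk(d_{(\infty,\xi)})$ also vanishes at $(n,\xi)$. Write $r(a)\in N$ for the value of $\rk(a)$ at $(n,\xi)$, and put
\[
e=e_{(n,\infty)},\qquad e'=e'_{(n,\infty)},\qquad f=e_{(\infty,\xi)},\qquad f'=e'_{(\infty,\xi)}.
\]
The definitions of $\alpha$ and $\beta$ give
\begin{gather*}
r(e)=r(e')=(2,0,0;0),\qquad r(1-e)=r(1-e')=(0,2,0;0),\\
r(f)=(1,1,0;0),\qquad r(f')=(1,1,0;t).
\end{gather*}
By the choice of $(n,\xi)$ and by (R1), $r$ vanishes on
\[
\Delta(ef)-\Delta'(e'f')=d_{(n,\infty)}\,\Delta(f)+\Delta'(e')\,d_{(\infty,\xi)}.
\]
So each of $r(\Delta(ef))$ and $r(\Delta'(e'f'))$ lies below the other. By antisymmetry they are equal, that is, $2r(ef)=2r(e'f')$. Both $r(ef)$ and $r(e'f')$ lie below $(2,0,0;0)$, hence $r(ef)=r(e'f')$ by~\eqref{eq:halve}.

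By (R2) we have $r(f)=r(ef)+c$ and $r(f')=r(e'f')+c'$ with $c,c'\le(0,2,0;0)$. Since $2r(f)=2r(f')$, cancellation gives $2c=2c'$, and then \eqref{eq:halve} gives $c=c'$. Therefore $r(f)=r(f')$, which contradicts $t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:aleph}]
Take the monoid $M$ of Lemma~\ref{Lem:M}.

(1) By Theorem~\ref{Thm:models} it suffices to show that $M$ has no Boolean model. In such a model, the Boolean ring of clopen subsets of each space is ranked by its measure: (R1) and (R2) follow from additivity, and (R3) from Remark~\ref{Rem:split}. Let $A$, $A'$ and $C$ be the rings of $\Omega_{\tilde u}$, $\Omega_{\tilde v}$ and~$\Omega_{2\tilde u}$. As $2\tilde u=2\tilde v$, there are rank-preserving isomorphisms $A\times A\cong C\cong A'\times A'$. The two diagonal maps are doubling, contrary to Proposition~\ref{Prop:obstruction}.

(2) Suppose that $M=V(R)$ with $R$ regular. Every finitely generated submodule of a projective $R$-module is a direct summand \cite[Thm.\,1.11]{Goo}. Given a finitely generated projective module~$U$, we may therefore put $\rk(a)=[aU]$ for $a\in\End_R(U)$. Moreover, a finitely generated submodule or a projective quotient of $U$ has class below~$[U]$.

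Now $abU$ is a submodule of $aU$ and a quotient of~$bU$, and $(a+b)U$ is contained in the projective quotient $aU+bU$ of $aU\oplus bU$. This gives (R1). The surjection $e\colon fU\to efU$ splits and its kernel lies in $(1-e)U$, which gives (R2). Axiom (R3) holds by the definition of~$V(R)$.

Choose modules $U$ and $U'$ of classes $\tilde u$ and $\tilde v$, and an isomorphism $U\oplus U\cong U'\oplus U'$. Then $a\mapsto a\oplus a$ defines doubling homomorphisms from $\End_R(U)$ and from $\End_R(U')$ to $\End_R(U\oplus U)$. This again contradicts Proposition~\ref{Prop:obstruction}.
\end{proof}

\section{Examples}
\label{sec:exas}

We first illustrate the hypotheses of Theorem~\ref{Thm:KS}.

\begin{Exa}
All objects are Hom-connected in the 2-category of finitely complete categories and left exact functors, because its Hom categories have terminal objects. The same holds, using initial objects, for cocomplete categories and cocontinuous functors, and for the bicategories of relations, spans of sets and profunctors. None of these is additive. In the 2-category of all categories, every category with an initial or a terminal object is Hom-connected.
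\end{Exa}

\begin{Exa}
Connectedness cannot be weakened to nonemptiness. Let $R$ be a Dedekind domain with a nonprincipal ideal~$\mathfrak a$, and view $R$-modules as a bicategory with only identity 2-cells. Invertible modules $L$ are absolutely indecomposable. Indeed, the zero maps make any direct factor of $h_L$ into a retract, and $\End(L)=R$ has no nontrivial idempotents. Yet $R\times R\cong\mathfrak a\times\mathfrak a^{-1}$.
\end{Exa}

\begin{Exa}
Let $R=\kk\times\kk$. Consider the additive bicategory whose objects are the natural numbers, whose 1-cells are matrices of finitely generated free $R$-modules, and whose 2-cells are matrices of linear maps. The identity of the object $1$ is the free module~$R$. It is indecomposable among free modules, but its endomorphism ring is not connected. So Theorem~\ref{Thm:KS} applies to every object, although there are no strongly indecomposable objects.
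\end{Exa}

We end with some monoids.

\begin{Exa}
Applied to $\{0,2,3,4,\dots\}\subset\mathbb N$, Theorem~\ref{Thm:conical} gives an additive bicategory with indecomposable objects $Y$ and $Z$ such that $Y^{\oplus3}\simeq Z^{\oplus2}$. In the block complete case this cannot happen, by Corollary~\ref{Cor:refine}. However, Corollary~\ref{Cor:countable} applied to $N_0$ gives a block complete bicategory with objects $U\not\simeq U'$ such that $U\oplus U\simeq U'\oplus U'$.
\end{Exa}

\begin{Exa}
The type monoid of an ample groupoid consists of the finite disjoint unions of compact open subsets of its unit space, modulo equidecomposability. Measuring each clopen subset of such a union by its type yields a Boolean model, since an equidecomposition is a type-preserving homeomorphism. By Theorem~\ref{Thm:models}, every type monoid is therefore the monoid of objects of a block complete bicategory. It follows from Theorem~\ref{Thm:aleph} that some conical refinement monoid of cardinality $\aleph_1$ is not the type monoid of any ample groupoid. Thus Wehrung's theorem that every countable conical refinement monoid is a type monoid \cite[Ch.\,4]{Weh17} is also sharp.
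\end{Exa}

\end{document}
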